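\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\kk}{\mathfrak k}
\newcommand{\e}{\mathfrak e}
\newcommand{\D}{\mathfrak D}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\title{Homology stability for outer derivation Lie algebras of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich's Lie algebra of symplectic derivations maps onto the positive outer derivations of the Lie algebra of a closed surface of genus $g$. We prove that this map is an isomorphism on symplectically invariant homology in weight $k$ whenever $3k\le 2g+1$. More generally, in this range the homology depends neither on the genus nor on the number of boundary components. For a closed surface with a marked point, the stable cohomology contains the rational homology of every group $Aut(F_n)$, and the stabilization $Aut(F_n)\to Aut(F_{n+1})$ becomes cup product with a class of degree two.
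\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be the free Lie algebra over $\Q$ on $a_1,b_1,\dots,a_g,b_g$, where $g\ge2$, and let $\omega=\sum[a_i,b_i]$. The quotient $\p=L/(\omega)$ is the graded Lie algebra of a closed surface group. Write $\h^1_g$ for the derivations of $L$ of positive weight that kill $\omega$, and $\h^0_g=\Der^+(\p)/\ad\p$ for the outer derivations of $\p$ of positive weight. Our main result is that
$$H_j(\h^1_g)^{Sp}\longrightarrow H_j(\h^0_g)^{Sp}$$
is an isomorphism for all $j$, in each weight $k\le(2g+1)/3$. This holds although the kernel of $\h^1_g\to\h^0_g$ is much larger than its counterpart for mapping class groups.

Kontsevich \cite{K,CV} computed the left side from the cohomology of the groups $Out(F_n)$, so the same answer holds for closed surfaces. For mapping class groups, marking a point adjoins a polynomial ring $\Q[e]$ to the stable cohomology. Here it adjoins the whole ring $\bigoplus_n H_*(Aut(F_n);\Q)$, of which $\Q[e]$ is only the part coming from $H_0$ (Corollary~\ref{ring}). We also extend the Berglund--Madsen computation \cite{BM} for homotopy automorphisms of $\#_g S^d\times S^d$, $d$ odd, from the punctured manifold to the closed one (Corollary~\ref{mfd}).

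The model for the theorem is the result of Hatcher and Vogtmann \cite{HV} that $H_i(\Gamma_{n,s})$ is independent of $n$ and $s$ in a range, where $\Gamma_{n,0}=Out(F_n)$ and $\Gamma_{n,1}=Aut(F_n)$. As there, the last boundary component needs a separate argument. The main problems that grew out of \cite{HV} are to find the sharp rational stable range and to decide whether unstable classes die after one stabilization \cite{CHKV}. This paper falls short of both, and it proves no new vanishing theorem for $Out(F_n)$. It does turn these questions about $Aut(F_n)$ into questions about multiplication by $e$.

The invariant parts of the bordered, pointed and closed Lie algebras were studied by Morita, Sakasai and Suzuki \cite{MSS}. The closest earlier computation is that of Felder, Naef and Willwacher \cite{FNW}, for graph models of Torelli Lie algebras in both the bordered and closed cases. The cancellation in Section~4 adapts the familiar removal of univalent vertices from a graph complex \cite{K,W}. Section~6 uses the derivation model of Tanr\'e \cite{T}, also due to Schlessinger and Stasheff.

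\section{Tools and outline of proof}

All coefficients are rational. Let $V$ be the symplectic space spanned by the $a_i$ and $b_i$, placed in weight one, and put $Sp=Sp(V)$. Our Lie algebras are graded by positive weights and are finite-dimensional in each weight. Homology and cohomology are taken one weight at a time. Put
$$I_*(\mathfrak g)=H_*(\mathfrak g)_{Sp},\qquad I^*(\mathfrak g)=H^*(\mathfrak g)^{Sp}.$$
Since $Sp$ is reductive, invariants and coinvariants agree and are exact. We call a weight $k$ \emph{stable} if $3k\le2g+1$.

For $b\ge1$ let $L^b$ be the free Lie algebra on $V$ and letters $z_1,\dots,z_{b-1}$ of weight two. An element of $\h^b_g$ of weight $k\ge1$ is a tuple $(D,u_1,\dots,u_{b-1})$, where $D$ is a derivation of $L^b$ of weight $k$, each $u_i\in L^b$ has weight $k$, and
$$Dz_i=[u_i,z_i],\qquad D\Big(\omega+\sum z_i\Big)=0.$$
The bracket of $(D,u)$ and $(D',u')$ has components $[D,D']$ and $Du'_i-D'u_i-[u_i,u'_i]$.

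To allow $s\ge0$ marked points, set
$$\h^b_{g,s}=(L^b)^s\rtimes\h^b_g\qquad(b\ge1).$$
Let $\h^0_{g,s}$ be the fiber product of $s$ copies of $\Der^+(\p)$ over $\h^0_g$. Thus $\h^0_{g,0}=\h^0_g$ and $\h^0_{g,1}=\Der^+(\p)$. There are three kinds of maps.
\begin{enumerate}
\item \emph{Adding a handle.} For $b\ge1$, the map $\alpha\colon\h^b_{g,s}\to\h^b_{g+1,s}$ extends derivations by zero on $a_{g+1}$ and $b_{g+1}$.
\item \emph{Adding a boundary component.} For $b\ge1$, the map $\mu\colon\h^b_{g,s}\to\h^{b+1}_{g,s}$ takes $u_b=0$.
\item \emph{Capping.} For $b\ge1$, the map $\gamma\colon\h^{b+1}_{g,s}\to\h^b_{g,s}$ sets $z_b=0$ and forgets $u_b$, so that $\gamma\mu$ is the identity. For $b=0$, it sends $(x_1,\dots,x_s;D)$ to the derivations of $\p$ induced by the $D+\ad x_i$, which all lie over the outer class of $D$.
\end{enumerate}
We show that all three are isomorphisms on $I_*$ in stable weights. Two classical facts are used.

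\smallskip
(A) The $Sp$-invariant linear forms on $V^{\otimes N}$ are spanned by those obtained by pairing off the factors with the symplectic form. If $N\le2g+1$, these forms, one for each perfect matching, are linearly independent \cite{Weyl}.

\smallskip
(B) Let $w$ have homological degree one and weight two, and give the free graded Lie algebra on $V$ and $w$ the differential $dw=\omega$. Its homology is $\p$, concentrated in degree zero. For $g\ge2$ the center of $\p$ is zero. See \cite{L} and \cite{BM}.

\smallskip
The idea is to regard $z_1,\dots,z_{b-1}$, and in the closed case $w$, as extra letters, and to filter by the number of these. In the associated graded Lie algebra they are inert, meaning that every derivation kills them. This Lie algebra contains linear derivations that turn a letter of $V$ into an inert letter. Those derivations cancel all the invariant homology in which an inert letter occurs, and what remains is the homology of $\h^1_{g,s}$.

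\section{Derivations with inert letters}

Let $Z$ be a finite-dimensional homologically graded vector space of weight two, with a homogeneous basis $z_i$. Place $V$ in degree zero. Let $W=V\oplus Z$, and let $P$ be the free graded Lie algebra on $W$.

Define $\cc(Z)$ to be the space of pairs $(D,u)$ of positive weight, with $D\in\Der(P)$ and $u=\sum u_i\otimes z_i\in P\otimes Z$, such that
\begin{equation}\label{def}
D(Z)=0,\qquad D\omega+\sum[u_i,z_i]=0 .
\end{equation}
As before, the weight of the pair is that of $D$ and of the $u_i$. The bracket is
\begin{equation}\label{br}
[(D,u),(D',u')]=\big([D,D'],\;Du'-(-1)^{|D||D'|}D'u\big),
\end{equation}
where derivations act on the first factor of $P\otimes Z$. It preserves (\ref{def}) because $D$ and $D'$ kill $Z$.

The formula
$$t(D,u)=\sum_i\,(Da_i\otimes b_i-Db_i\otimes a_i)+u$$
identifies $\cc(Z)$ with the part of total weight at least three in the kernel of the bracket $P\otimes W\to P$. Call the number of letters in $t(D,u)$ its \emph{length}, and the number of letters from $Z$ its \emph{$Z$-degree}. An element of length $\ell$ and $Z$-degree $r$ has weight $\ell+r-2$. The bracket adds $Z$-degrees, and takes lengths $\ell,\ell'$ to $\ell+\ell'-2$. Hence
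$$\cc(Z)=\kk\rtimes\n,$$
where $\kk$ is the part of length at least three and
$$\n=(V\otimes Z)\oplus \mathrm{Sym}^2Z$$
is the part of length two. Note that $\kk$ is the entire kernel of $P\otimes W\to P$ in lengths at least three, so it is a sum of Schur functors of $W$.

Up to sign, the derivation belonging to $v\otimes z\in\n$ is $x\mapsto\langle v,x\rangle z$ for $x\in V$, and
$$[v\otimes z,v'\otimes z']=\pm\langle v,v'\rangle zz'.$$
The summand $\mathrm{Sym}^2Z$ is central, and its derivations are zero.

\begin{lemma}\label{act}
Let $(N,u')\in\n$. Its adjoint action on $\kk$ is the action of the endomorphism $N$ of $W$ on tensors.
\end{lemma}

\begin{proof}
The tensor $t(N,u')$ is symmetric, so the component of $u'$ in $V\otimes Z$ is $\sum(b_i\otimes Na_i-a_i\otimes Nb_i)$. Let $(D,u)\in\kk$. Then $D$ kills the other component of $u'$, and it kills $N(V)\subset Z$. By (\ref{br}),
$$t\,[(N,u'),(D,u)]=(N\otimes1)\,t(D,u)+(-1)^{|N||D|}\sum_i(Da_i\otimes Nb_i-Db_i\otimes Na_i).$$
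The last term is $(1\otimes N)\,t(D,u)$.
\end{proof}

\section{Cancelling the inert letters}

\begin{lemma}\label{cancel}
If $r>0$ and $m+r\le2g+1$, then $H_*(\n;W^{\otimes m})_{Sp}$ vanishes in $Z$-degree $r$.
\end{lemma}

\begin{proof}
The Chevalley--Eilenberg complex is natural in $Z$. Its part of $Z$-degree $r$ is $C\otimes_{\Sigma_r}Z^{\otimes r}$, where $C$ is the part that is multilinear in $r$ distinct letters $z_1,\dots,z_r$ of degree zero. It therefore suffices to show that the $Sp$-invariant linear forms on $C$ form an acyclic cochain complex.

A monomial in $C$ has at most $m+r$ letters from $V$, so (A) supplies a basis for these forms. Define a \emph{pattern} to be a perfect matching of the set consisting of $z_1,\dots,z_r$ and the $m$ slots of $W^{\otimes m}$. A \emph{link} is a matched pair that contains some $z_i$. A basis element is specified, up to sign, by a pattern and by declaring each of its links short or long. Its value on a monomial is the product of the following factors, and is zero if the $z_i$ are not placed as described.
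\begin{itemize}
\item Two matched slots hold vectors $x,x'\in V$ and contribute $\langle x,x'\rangle$.
\item For a short link from $z_i$ to a slot, the slot holds $z_i$, and the factor is $1$. For a long one, the slot holds $x\in V$, the monomial has a factor $v\otimes z_i\in\n$, and the contribution is $\langle v,x\rangle$.
\item For a short link from $z_i$ to $z_j$, the monomial has the factor $z_iz_j\in\n$, which contributes $1$. For a long one, it has factors $v\otimes z_i$ and $v'\otimes z_j$, which contribute $\langle v,v'\rangle$.
\end{itemize}

The boundary operator has two kinds of terms. In one, a factor $v\otimes z_i$ replaces the entry $x$ of a slot by $\pm\langle v,x\rangle z_i$. In the other, two factors $v\otimes z_i$ and $v'\otimes z_j$ are replaced by $\pm\langle v,v'\rangle z_iz_j$. Dually, the coboundary of a basis element is the sum, with nonzero coefficients, of the elements obtained by making one short link long.

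The cochain complex is thus a direct sum over patterns. Since $r>0$, every pattern has a link, and we fix one. The basis elements in which it is long span a subcomplex. The component of the coboundary that lengthens this link maps the span of the remaining basis elements isomorphically onto that subcomplex. So the summand is the cone of an isomorphism, and is acyclic.
\end{proof}

\begin{proposition}\label{van}
In stable weights, $I_*(P^s\rtimes\cc(Z))$ vanishes in every positive $Z$-degree.
\end{proposition}

\begin{proof}
Fix a stable weight $k$ and a $Z$-degree $r>0$. The Lie algebra is the semidirect product of $\n$ with the ideal $\mathfrak i=P^s\rtimes\kk$. Filter its chain complex by the number of factors from $\mathfrak i$. A bracket of two such factors lowers this number, and all other brackets preserve it. The associated graded complex is therefore $C_*(\n;\Lambda^*\mathfrak i)$, with exterior powers taken in the graded sense.

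Consider a summand of $\Lambda^*\mathfrak i$ with $q$ factors from $\kk$, a fixed number of factors from $P^s$, and $m$ letters in all. By Lemma~\ref{act} it has the form $W^{\otimes m}\otimes_{\Sigma_m}M$ as an $\n$-module, with $\n$ and $Sp$ acting trivially on $M$. If it contributes in weight $k$ and $Z$-degree $r$, then
$$k=m+r-2q,\qquad m\ge3q .$$
These give $q\le k$, and hence $m+r=k+2q\le3k\le2g+1$. By Lemma~\ref{cancel} the coinvariants of the associated graded complex are acyclic. The filtration is finite, so the proposition follows.
\end{proof}

\section{The first stabilization}

\begin{theorem}\label{one}
For $b\ge1$ and $s\ge0$, the maps $\alpha\colon\h^b_{g,s}\to\h^b_{g+1,s}$, $\mu\colon\h^b_{g,s}\to\h^{b+1}_{g,s}$ and $\gamma\colon\h^{b+1}_{g,s}\to\h^b_{g,s}$ induce isomorphisms on $I_*$ in weights $k$ with $3k\le2g+1$.
\end{theorem}

\begin{proof}
Let $Z$ be spanned by $z_1,\dots,z_{b-1}$, in degree zero. Then $P=L^b$, and $\h^b_g$ and $\cc(Z)$ have the same underlying vector space. Indeed, an element of either is determined by $D|_V$ and the $u_i$, subject to the second equation in (\ref{def}).

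An element of weight $j\ge1$ in $\h^b_{g,s}$ has at most $j+2\le3j$ letters from $V$. The chains of weight $k$ are therefore given by Schur functors of $V$ of degree at most $3k$, and $\alpha$ is induced by the inclusion of symplectic spaces. By (A), it is an isomorphism on invariant cochains.

Now suppose that $(D,u)\in\h^b_g$ has $Z$-degree $r$. On a letter from $V$ the derivation $D$ raises $Z$-degree by $r$, while on a letter $z_i$ it raises it by $r-1$. Similarly, $[u_i,u_i']$ has $Z$-degree one less than $Du_i'$. So the bracket of $\h^b_{g,s}$ is the bracket of $P^s\rtimes\cc(Z)$ plus terms that lower $Z$-degree by one.

Filter the chains of $\h^b_{g,s}$ by $Z$-degree. The bottom stage is the complex of $\h^1_{g,s}$, included by $\mu^{b-1}$. By Proposition~\ref{van}, every other graded piece has acyclic coinvariants in weight $k$. Thus $\mu^{b-1}$ is an isomorphism on $I_*$ for every $b$. The same follows for $\mu$, and then for its left inverse $\gamma$.
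\end{proof}

\section{A resolution for closed surfaces}

There is no map $\mu$ out of $\h^0_{g,s}$, so we replace this Lie algebra by a differential graded one that contains $\h^1_{g,s}$. From now on $Z$ is spanned by the letter $w$ of degree one, $P$ has the differential $d$ of (B), and $\cc=\cc(Z)$.

Let $\D$ be the positive weight part of $\Der(P)\oplus\sigma P$, where $\sigma y$ has degree $|y|+1$ and the same weight as $y$. Its brackets are those of $\Der(P)$ together with
$$[D,\sigma y]=(-1)^{|D|}\sigma(Dy),\qquad[\sigma y,\sigma y']=0.$$
Let $\D$ act on $P^s$ through $\Der(P)$. Define $\delta$ on $P^s\rtimes\D$ to be $d$ on $P^s$, and otherwise by
$$\delta D=[d,D],\qquad \delta(\sigma y)=(y,\dots,y)-\ad y-\sigma(dy).$$
Substitution in these formulas shows that $\delta$ is a derivation with $\delta^2=0$. For the brackets of $\sigma P$ with $P^s$, this uses the fact that $(y,\dots,y)-\ad y$ commutes with $P^s$. The case $s=0$ gives $\D$ the usual differential on the cone of $\ad\colon P\to\Der(P)$.

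Comparison with (\ref{br}) shows that
$$(D,u\otimes w)\longmapsto D+(-1)^{|D|}\sigma u$$
embeds $\cc$ in $\D$ as a graded Lie algebra.

\begin{lemma}\label{sub}
The subalgebra $\cc$ is closed under $\delta$, and $\cc\to\D$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $\xi=D+\sigma y$ write $\xi(w)=Dw$, and put $\pi(\xi)=(\xi(w),(\delta\xi)(w))$. This takes values in $P'\oplus P'$, where $P'$ is the part of $P$ of weight at least three. It is a chain map when $P'\oplus P'$ is given the acyclic differential $(p,q)\mapsto(q,0)$. Explicitly,
$$(\delta\xi)(w)=d(Dw)-(-1)^{|D|}D\omega-[y,w].$$
By (\ref{def}), the kernel of $\pi$ is $\cc$.

It remains to see that $\pi$ is onto. The elements $Dw$, $Da_i$, $Db_i$ and $y$ can be chosen independently. Once $Dw$ is chosen, the last two terms above range over all elements of $[P,W]$ of weight at least three. This is all of $P'$, because $W$ lies in weights one and two.
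\end{proof}

It follows that $\e=P^s\rtimes\cc$ is a differential graded subalgebra of $P^s\rtimes\D$. Its homological degree equals its $Z$-degree, and its degree zero part is $\h^1_{g,s}$. Let $\rho\colon\e\to\h^0_{g,s}$ be $\gamma$ in degree zero and zero in positive degrees.

\begin{proposition}\label{res}
The map $\rho$ is a quasi-isomorphism of differential graded Lie algebras.
\end{proposition}

\begin{proof}
Let $\xi=(x_1,\dots,x_s;D+\sigma y)\in\e$ have degree one. Then $\gamma(\delta\xi)$ consists of the derivations of $\p$ induced by the $[d,D+\ad x_i]$, lying over the outer class of $[d,D]$. All these derivations send $V$ into the ideal $(\omega)$. Thus $\rho$ is a chain map, and it clearly preserves brackets.

Suppose first that $s=0$. Filter $\D$ by the subcomplex of derivations vanishing on $V$, followed by the subcomplex of all derivations. On the three graded pieces the differential is induced by $\pm d$. By (B), the homology of $\D$ in weight $k$ is that of the complex
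$$\p_k\xrightarrow{\ \ad\ }\Hom(V,\p_{k+1})\xrightarrow{\ D\mapsto D\omega\ }\p_{k+2},$$
placed in degrees $1,0,-1$. The first map is injective because $\p$ has trivial center. The second is onto because $\p_{k+2}=[\p_{k+1},V]$, and its kernel is the weight $k$ part of $\Der(\p)$. So $H_*(\D)=\h^0_g$, a cycle of degree zero corresponding to the outer derivation it induces. With Lemma~\ref{sub} this proves the case $s=0$.

In general, $\rho$ gives a map of short exact sequences
$$\begin{CD}
0@>>>P^s@>>>\e@>>>\cc@>>>0\\
@.@VVV@VV{\rho}V@VVV@.\\
0@>>>\p^s@>>>\h^0_{g,s}@>>>\h^0_g@>>>0
\end{CD}$$
whose outer arrows are quasi-isomorphisms. Hence so is the middle one.
\end{proof}

\section{The second stabilization}

\begin{theorem}\label{two}
For $g\ge2$ and $s\ge0$, the map $\gamma\colon\h^1_{g,s}\to\h^0_{g,s}$ induces an isomorphism on $I_*$ in weights $k$ with $3k\le2g+1$.
\end{theorem}

\begin{proof}
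Factor $\gamma$ as the inclusion $\h^1_{g,s}\subset\e$ followed by $\rho$. Both maps are $Sp$-equivariant. By Proposition~\ref{res}, the second is an isomorphism on Chevalley--Eilenberg homology.

The differential on the chains of $\e$ has two parts. The one coming from the bracket preserves $Z$-degree, and the one coming from $\delta$ lowers it by one. When we filter by $Z$-degree, the bottom stage is the complex of $\h^1_{g,s}$. The other graded pieces are those of Proposition~\ref{van}, so their coinvariants are acyclic in weight $k$.
\end{proof}

To state the resulting cohomology, let $S$ be the free graded-commutative algebra on the spaces $H_i(Out(F_n))$, $n\ge2$, placed in degree $2n-2-i$ and weight $2n-2$. Let
$$R=\bigoplus_{n\ge0,\ i\ge0}H_i(Aut(F_n)),$$
with $H_i(Aut(F_n))$ in degree $2n-i$ and weight $2n$, and let $R_+$ be the part with $n\ge1$. The maps $Aut(F_m)\times Aut(F_n)\to Aut(F_{m+n})$ make $R$ a ring.

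Kontsevich's theorem \cite{K,CV} and its version for graphs with legs \cite[Theorem 11.1]{CKV}, \cite{BM} say that, for $g$ large compared with the weight,
\begin{equation}\label{kon}
I^*(\h^1_g)\cong S,\qquad H^{*-1}(\h^1_g;V^*)^{Sp}\cong S\otimes R_+ .
\end{equation}
Here invariant cochains are identified with graphs, having one leg for each copy of $V^*$ in the coefficients. Contracting two copies joins two legs, which on homology is an assembly map in the sense of \cite{CHKV}.

\begin{corollary}\label{ring}
In stable weights,
$$I^*(\Der^+(\p)/\ad\p)\cong S,\qquad I^*(\Der^+(\p))\cong S\otimes R.$$
The cup product of two homogeneous elements of $R$ is a nonzero multiple of their product in $R$. In particular, if $e$ is the class of degree two corresponding to $H_0(Aut(F_1))$, then cup product with $e$ is a nonzero multiple of the stabilization map $H_i(Aut(F_n))\to H_i(Aut(F_{n+1}))$.
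\end{corollary}

\begin{proof}
By Theorems~\ref{one} and~\ref{two} we may replace the two Lie algebras by $\h^1_g$ and $L\rtimes\h^1_g$, and take $g$ large. Since $L$ is free, its cohomology is $\Q\oplus V^*$, represented by an $\h^1_g$-submodule of its cocycles. Hence
$$H^*(L\rtimes\h^1_g)=H^*(\h^1_g)\oplus H^{*-1}(\h^1_g;V^*),$$
and (\ref{kon}) gives the additive statement.

The product of two cocycles $x,y\in C^*(\h^1_g;V^*)$ is represented by $x\wedge y\in C^*(\h^1_g;\Lambda^2V^*)$. The coboundary of $L$ gives an exact sequence of $\h^1_g$-modules
$$0\to V^*\to(L/L_{\ge3})^*\to\Lambda^2V^*\to0.$$
So in the cochain complex of $L\rtimes\h^1_g$, the cocycle $x\wedge y$ is cohomologous, up to sign, to its image under the connecting map. The class of this extension is the projection of $\h^1_g$ onto its weight one part $\Lambda^3V\subset\Hom(V,\Lambda^2V)$. As a graph, this is a single vertex with three legs. The product therefore joins the legs of $x$ and $y$ to two legs of a tripod, which is the assembly map defining the product in $R$.
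\end{proof}

The top cohomology of $Aut(F_n)$ now has a description that involves no complexes. The map $\h^1_g\to\Der^+(\p)$ is onto. Indeed, a lift $D$ of a positive derivation of $\p$ has $D\omega\in[V,(\omega)]$, so it can be corrected by a derivation with values in $(\omega)$. Let $\mathfrak j$ be the kernel.

\begin{corollary}
If $6n\le2g+1$, the weight $2n$ part of $(\mathfrak j/[\h^1_g,\mathfrak j])_{Sp}$ is isomorphic to $H^{2n-2}(Aut(F_n))$.
\end{corollary}

\begin{proof}
By Theorem~\ref{two}, the map $I_*(\h^1_g)\to I_*(\Der^+(\p))$ is identified with the split injection induced by $\h^1_g\subset L\rtimes\h^1_g$. The five-term exact sequence then identifies $(\mathfrak j/[\h^1_g,\mathfrak j])_{Sp}$ with the cokernel of this map in degree two. That cokernel is dual to the degree two part of $S\otimes R_+$. Since $Aut(F_n)$ has virtual cohomological dimension $2n-2$, the space $R_+$ begins in degree two, where it is $\bigoplus_nH_{2n-2}(Aut(F_n))$.
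\end{proof}

By the tables in \cite{GVW}, these spaces have dimensions $1,0,0,0,0,1,2$ for $n=1,\dots,7$.

Finally, let $d\ge3$ be odd, let $W_g=\#_gS^d\times S^d$, and let $W_{g,1}$ be the complement of an open disk. Write $aut^+(W_g)$ for the monoid of orientation-preserving homotopy automorphisms, and $aut_\partial(W_{g,1})$ for the homotopy automorphisms fixing the boundary.

\begin{corollary}\label{mfd}
For each $i$ and all sufficiently large $g$, the map
$$Baut_\partial(W_{g,1})\to Baut^+(W_g)$$
induces an isomorphism on $H_i(-;\Q)$.
\end{corollary}

\begin{proof}
We use two results of \cite{BM}. The fundamental groups of both spaces map with finite kernel onto the same finite-index subgroup $\Gamma\subset Sp_{2g}(\mathbb Z)$. The rational homotopy Lie algebras of their universal covers are $\h^1_g$ and $\h^0_g$, with weight $k$ in degree $k(d-1)$ and with the evident action of $\Gamma$. These identifications come from the action on rational homotopy groups, so the map between them is $\gamma$.

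Let $\mathcal C$ be the Serre class of finite-dimensional modules whose composition factors are nontrivial algebraic representations of $Sp$. Quillen's spectral sequence \cite{Q} runs from the homology of the homotopy Lie algebra of a simply connected space to the homology of the space, and it is natural. By Theorem~\ref{two}, the map of universal covers is an isomorphism modulo $\mathcal C$ on its $E^2$ page, in a range of total degrees that grows with $g$. The same therefore holds on homology.

The finite kernels act trivially on the composition factors of this homology, and hence on the homology itself. By Borel's vanishing theorem \cite{B}, $H_p(\Gamma;M)=0$ for $M\in\mathcal C$ and $p$ in a range that grows with $g$ and does not depend on $M$. Comparing the spectral sequences of the two covers gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A. Berglund and I. Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. 224 (2020), 67--185.

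\bibitem{B} A. Borel, \emph{Stable real cohomology of arithmetic groups II}, in: Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser (1981).

\bibitem{CHKV} J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. 91 (2016).

\bibitem{CKV} J. Conant, M. Kassabov and K. Vogtmann, \emph{Hairy graphs and the unstable homology of $Mod(g,s)$, $Out(F_n)$ and $Aut(F_n)$}, J. Topol. 6 (2013); arXiv:1107.4839.

\bibitem{CV} J. Conant and K. Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. 3 (2003).

\bibitem{FNW} M. Felder, F. Naef and T. Willwacher, \emph{Stable cohomology of graph complexes}, Selecta Math. 29 (2023).

\bibitem{GVW} M. Grego, T. V\'itek and T. Willwacher, \emph{The homology of $Out(F_8)$ and $Aut(F_7)$}, arXiv:2609.30872.

\bibitem{HV} A. Hatcher and K. Vogtmann, \emph{Homology stability for outer automorphism groups of free groups}, Algebr. Geom. Topol. 4 (2004), 1253--1272; erratum with N. Wahl, ibid. 6 (2006).

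\bibitem{K} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, in: The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser (1993).

\bibitem{L} J. Labute, \emph{Alg\`ebres de Lie et pro-$p$-groupes d\'efinis par une seule relation}, Invent. Math. 4 (1967).

\bibitem{MSS} S. Morita, T. Sakasai and M. Suzuki, \emph{Structure of symplectic invariant Lie subalgebras of symplectic derivation Lie algebras}, Adv. Math. 282 (2015).

\bibitem{Q} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).

\bibitem{T} D. Tanr\'e, \emph{Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan}, Lecture Notes in Math. 1025, Springer (1983).

\bibitem{Weyl} H. Weyl, \emph{The classical groups}, Princeton University Press (1939).

\bibitem{W} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015).

\end{thebibliography}

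\end{document}
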